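\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\topr}{\stackrel{\mathrm{P}}{\longrightarrow}}

\begin{document}

\title{Convergence of Self-Normalised Trimmed L\'evy Processes and Their Domains of Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
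\maketitle

\begin{abstract}
Let $X_t$ be a L\'evy process in $\R^d$ with quadratic variation $V_t$. Remove the $r$ largest jumps up to time $t$ from both, and call the results ${}^{(r)}\wt X_t$ and ${}^{(r)}\wt V_t$. We prove that ${}^{(r)}\wt X_t/({}^{(r)}\wt V_t)^{1/2}$ converges in distribution, at small or at large times, if and only if $X_t/V_t^{1/2}$ does. This happens exactly when $X$ is attracted to a strictly stable law or has slowly varying tails with a limiting angular distribution. More generally, suppose that a bounded number of jumps are deleted or Winsorised by an arbitrary rule. If the self-normalised process has a limit law with unbounded support, then $X$ is attracted to a strictly stable law, and the tails of the limit identify that law. The results also hold for i.i.d.\ sums. They extend the Chistyakov--G\"otze theorem to trimmed sums and to all dimensions, and decide when the lightly trimmed $t$-statistic has a limit distribution.
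\end{abstract}

\section{Introduction}

Deleting a few extreme terms from a sum is one of the oldest ways to make it robust, and it is natural to ask whether this can produce a limit law where there was none. With deterministic norming it cannot. For random walks, Maller \cite{mal82} and Mori \cite{mori} proved this for normal limits, and Kesten \cite{kesten} proved it for all limits. Buchmann, Fan and Maller \cite{bfm} developed the theory of trimmed L\'evy processes. Fan then obtained the small time versions of the theorems of Mori and Kesten, in \cite{fanN} and \cite{fanS} respectively.

In statistics the norming constants are unknown, and one divides by the root of the sum of squares instead. Logan, Mallows, Rice and Shepp \cite{lmrs} found the limit laws of this ratio for summands attracted to a stable law, and conjectured that there are essentially no other cases of convergence. Gin\'e, G\"otze and Mason \cite{ggm} settled the normal case. Chistyakov and G\"otze \cite{cg} proved the full conjecture for real summands, and Maller and Mason \cite{mm} carried it over to real L\'evy processes. Recent work treats the normal limit for independent arrays \cite{llssx} and under matrix normalisation \cite{wz}. Limit ratios for regularly varying vectors are studied in \cite{mmw}. All of this concerns untrimmed sums.

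The two operations are used together in the trimmed $t$-statistic of Tukey and McLaughlin \cite{tm}. Self-normalised sums with a growing number of deleted terms have been studied under symmetry, see \cite{gm,hw}. For a fixed number of deleted terms, Kevei and Mason \cite{km} characterised the convergence of a trimmed subordinator divided by one of its ordered jumps. Ipsen, Kevei and Maller \cite{ikm} proved the direct half of such a result for real L\'evy processes. To our knowledge the domain of attraction problem for Studentised lightly trimmed sums has remained open, as has the untrimmed problem for non-normal limits in dimension $d\ge2$.

We solve both problems here, using the Euclidean sum of squares when $d\ge2$. The converse half, Theorem \ref{thm1}, does not depend on how the deleted jumps are chosen. They may be picked by an adversary who sees the whole path and changes strategy with $t$.

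The existing methods do not reach this. With deterministic norming, the L\'evy measure is recovered from the heavy tail of the limit law, but self-normalised limits have tails that are at most Gaussian. The analysis of the untrimmed ratio starts from the product form of the joint transform of the sum and the sum of squares, and trimming destroys that form. We use large deviations instead. A large value of the ratio is produced by many small jumps acting together, so deleting a few jumps does not change its exponential cost. If the ratio converges, this cost must be the same at every scale. That gives a boundary condition for a linear parabolic equation satisfied by the cumulant function of $(X,V)$, and only stable processes meet it. In particular we obtain a new proof of the Chistyakov--G\"otze theorem.

Several ingredients are borrowed. Reading regular variation off the tail of the limit law is Kesten's strategy \cite{kesten}. The linear-quadratic change of measure is that of Shao \cite{shao}, who used it to find the tail exponent of the untrimmed limit for real summands in a stable domain of attraction. Integration over the tilting parameter is a standard device for self-normalised processes \cite{dls}. The eigenvalue problem that we meet is the one that governs square root boundaries for Brownian motion \cite{breiman}.

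\section{Main Results}

Let $(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with canonical triplet $(\gamma,\Sigma,\Pi)$, relative to truncation at $|x|\le1$. For $x>0$ put $\pibar(x)=\Pi\{|y|>x\}$ and
\[
\nu(x)=\gamma+\int y\,(\one_{\{|y|\le x\}}-\one_{\{|y|\le1\}})\,\Pi(\rmd y),\qquad
U(x)=\tr\Sigma+\int_{|y|\le x}|y|^2\,\Pi(\rmd y).
\]
The quadratic variation and the size of the largest jump are
\[
V_t=[X]_t=t\tr\Sigma+\sum_{u\le t}|\Delta X_u|^2,\qquad M_t=\sup_{u\le t}|\Delta X_u|.
\]
We treat small and large times together by letting $t\to\ell$, where $\ell$ is $0$ or $\infty$. Throughout we assume
\be\label{A}
\Sigma\ne0\ \text{ or }\ \Pi(\R^d)=\infty\quad\text{if }\ell=0;\qquad
\Sigma\ne0\ \text{ or }\ \Pi\ne0\quad\text{if }\ell=\infty.
\ee

For a finite set $I$ of jump times in $(0,t]$, write
\[
X^I_t=X_t-\sum_{u\in I}\Delta X_u,\qquad V^I_t=V_t-\sum_{u\in I}|\Delta X_u|^2,\qquad T^I_t=X^I_t/\sqrt{V^I_t}.
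\]
A ratio with zero denominator is taken to be $0$. The empty set gives the untrimmed ratio $T_t$. Deleting the $r$ jumps of largest norm gives the \emph{modulus trimmed} ratio ${}^{(r)}\wt T_t$. When $d=1$, deleting the $r$ largest positive and the $s$ most negative jumps gives the \emph{asymmetrically trimmed} ratio ${}^{(r,s)}T_t$. Ties are broken by order of occurrence, and if there are too few jumps of a required kind we delete all of them.

These are special cases of the following notion. Fix an integer $r\ge0$. For each $t$, let $I=I_t$ be a random set of at most $r$ jump times in $(0,t]$, and let $A_t\in\R^d$ and $B_t\in\R$ be random with
\[
0\le B_t\le rM_t^2,\qquad |A_t|^2\le rB_t .
\]
They may depend in any measurable way on $X$ and on additional randomness. We call
\[
T'_t=X'_t/\sqrt{V'_t},\qquad\text{where } X'_t=X^I_t+A_t,\quad V'_t=V^I_t+B_t,
\]
an \emph{$r$-modification} of $T_t$. The terms $A_t$ and $B_t$ allow for Winsorising. Directly from the definition,
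\be\label{path1}
|X'_t-X_t|\le2rM_t,\qquad |V'_t-V_t|\le rM_t^2,\qquad M_t^2\le V_t,
\ee
and on $\{V^I_t>0\}$,
\be\label{path2}
w\cdot T'_t\le(w\cdot T^I_t)^++\sqrt r\,|w|\qquad(w\in\R^d).
\ee
By \eqref{A}, $P(V^I_t>0)\to1$ as $t\to\ell$.

For $0<\alpha\le2$ we write $X\in D(\alpha)$ if there are $b_t>0$ such that $X_t/b_t\todr Y_1$ as $t\to\ell$, where $Y$ is a strictly $\alpha$-stable process and $Y_1$ is not constant. We call $X$ \emph{slow} if $\pibar$ is positive near $\ell$, is slowly varying at $\ell$, and
\be\label{slow}
x|\nu(x)|+U(x)=o\big(x^2\pibar(x)\big)\qquad\text{as }x\to\ell.
\ee
Given slow variation, Karamata's theorem \cite{bgt} shows that \eqref{slow} is automatic when $\ell=\infty$, and that for $\ell=0$ it says that $X$ is the sum of its jumps. We write $X\in D(0)$ if $X$ is slow and the laws
\[
\sigma_x=\Pi\{y:|y|>x,\ y/|y|\in\cdot\,\}/\pibar(x)
\]
on the unit sphere converge weakly as $x\to\ell$. For $d=1$ this is the usual balance condition on the two tails. Finally, for a probability law $G$ on $\R^d$, put
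\[
\overline G_w(z)=G\{y:w\cdot y>z\},\qquad
\cW(G)=\Big\{w\in\R^d:\ \limsup_{z\to\infty}z^{-2}\log\overline G_w(z)<-\tfrac12\Big\}.
\]

\begin{theorem}\label{thm1}
Let $T'_t$ be any $r$-modification, and suppose that $T'_t$ converges in distribution to a probability law $G$ as $t\to\ell$.

{\rm (a)} If $G$ has bounded support, then $X$ is slow.

{\rm (b)} If $G$ has unbounded support, then $X\in D(\alpha)$ for some $\alpha\in(0,2]$. The stable limit $Y$ satisfies
\be\label{WY}
\cW(G)=\big\{w:\ E\exp\big(w\cdot Y_1-\tfrac12[Y]_1\big)<1\big\},
\ee
and $z^{-2}\log\overline G_w(z)\to-\frac12$ for $w\in\partial\cW(G)$. The convex set $\cW(G)$ determines $\alpha$, and determines the law of $Y$ up to a positive scale factor.
\end{theorem}

Thus the limit law identifies the stable law even when the trimming rule is unknown. The proof shows that $\alpha$ is the eigenvalue of a positive Dirichlet eigenfunction of the Ornstein--Uhlenbeck operator $w\cdot\nabla-\nabla^2$ on $\cW(G)$. For the standard trimming rules we get a complete characterisation.

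\begin{theorem}\label{thm2}
Fix integers $r,s\ge0$. As $t\to\ell$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $T_t$ converges in distribution.
\item ${}^{(r)}\wt T_t$ converges in distribution.
\item $X\in D(\alpha)$ for some $\alpha\in[0,2]$.
\end{enumerate}
When $d=1$ they are also equivalent to
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
\item ${}^{(r,s)}T_t$ converges in distribution.
\end{enumerate}
If $\alpha>0$, each limit is the corresponding ratio for the stable process $Y$ at time $1$. If $\alpha=0$, each limit is concentrated on the unit sphere.
\end{theorem}

\noindent\textbf{Outline of the Proof}

Section \ref{sec3} introduces the cumulant function $K$ of $(X,V)$. Its rescaled limits solve a parabolic equation, and we show that a solution which vanishes on the boundary of a fixed convex set is self-similar. Section \ref{sec4} bounds the tail of $G$ from below and above in terms of $K$, uniformly over all trimming rules. In Section \ref{sec5} a comparison of the two bounds supplies the boundary condition, and the theorems follow. Section \ref{sec6} deals with normal limits, random walks and the trimmed $t$-statistic.

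The letters $C$ and $c$ denote positive finite constants. They may depend on $r$, on a bound for $|w|$ and on the fixed objects under discussion, but not on $t$, $\lambda$ or $z$.

\section{The Tilted Process}\label{sec3}

For $\lambda>0$ and $w\in\R^d$, put $g_w(y)=\exp(w\cdot y-|y|^2/2)$ and
\[
K(\lambda,w)=\lambda w\cdot\gamma+\frac{\lambda^2}2(w\cdot\Sigma w-\tr\Sigma)
+\int\big(g_w(\lambda x)-1-\lambda w\cdot x\one_{\{|x|\le1\}}\big)\Pi(\rmd x).
\]
The pair $(X,V)$ is a L\'evy process and $g_w$ is bounded. Hence (\cite{sato}, Theorem 25.17)
\be\label{mgf}
E\exp\big(\lambda w\cdot X_t-\tfrac12\lambda^2V_t\big)=e^{tK(\lambda,w)},
\ee
with no moment assumption. The function $K$ is convex in $w$. The gradient $\nabla$ and the Laplacian $\nabla^2$ always act on $w$. Define
\begin{align*}
\Phi(\lambda)&=-K(\lambda,0)=\tfrac12\lambda^2\tr\Sigma+\int\big(1-e^{-|\lambda x|^2/2}\big)\Pi(\rmd x),\\
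H(\lambda,w)&=\nabla^2K(\lambda,w)=\lambda^2\tr\Sigma+\int|\lambda x|^2g_w(\lambda x)\,\Pi(\rmd x),
\end{align*}
and $m(\lambda)=\nabla K(\lambda,0)$. Differentiating under the integral sign gives
\be\label{pde}
\lambda\,\partial_\lambda K=w\cdot\nabla K-\nabla^2K .
\ee
In particular $\lambda\Phi'(\lambda)=H(\lambda,0)$.

The function $\Phi$ is strictly increasing and is concave in $\lambda^2$, with $\Phi(0+)=0$. So $\Phi(\rho\lambda)/\Phi(\lambda)$ lies between $1$ and $\rho^2$, and $\lambda\Phi'\le2\Phi$. By \eqref{A}, $1/\Phi(\lambda)\to\ell$ if and only if $\lambda\to1/\ell$. Comparing integrands gives, for $\frac12\le\beta\le\frac32$,
\begin{gather}
\pibar(1/\lambda)+H(\lambda,w)+\int|\lambda x|^4e^{\lambda w\cdot x-\beta|\lambda x|^2/2}\,\Pi(\rmd x)\le C\Phi(\lambda),\label{b1}\\
H(\sqrt\beta\lambda,w)\le CH(\lambda/2,0).\label{b2}
\end{gather}

Let $Q=Q_{t,\lambda,w}$ be the probability measure with density
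\[
\rmd Q/\rmd P=\exp\big(\lambda w\cdot X_t-\tfrac12\lambda^2V_t-tK(\lambda,w)\big).
\]
This is an Esscher transform of $(X,V)$. Under $Q$, the process $X$ on $[0,t]$ is a L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $g_w(\lambda x)\Pi(\rmd x)$. Therefore
\be\label{mom}
\begin{gathered}
E_Q\,\lambda X_t=t\nabla K,\qquad E_Q|\lambda X_t-t\nabla K|^2=E_Q\,\lambda^2V_t=tH,\\
E_Q(\lambda M_t)^4\le E_Q\sum_{u\le t}|\lambda\Delta X_u|^4=\operatorname{Var}_Q(\lambda^2V_t)\le Ct\Phi(\lambda).
\end{gathered}
\ee

\subsection{Normed Limits}

Tightness controls the drift. For untrimmed real sums, a criterion for tightness was given by Griffin \cite{griffin}.

\begin{lemma}\label{tight}
Suppose an $r$-modification is tight as $t\to\ell$. Then for all $\lambda$ near $1/\ell$,
\be\label{drift}
|m(\lambda)|^2\le C\,\Phi(\lambda)\,\lambda\Phi'(\lambda),\qquad
\big(K(\lambda,w)+\Phi(\lambda)\big)^2\le C\,\Phi(\lambda)\,\lambda\Phi'(\lambda).
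\ee
\end{lemma}

\begin{proof}
Take $t=1/\Phi(\lambda)$, $Q=Q_{t,\lambda,0}$ and $h=tH(\lambda,0)>0$. Since $\rmd Q/\rmd P\le e$, there is an $R$ such that $Q(|T'_t|>R\text{ or }V'_t=0)\le\frac14$ for $\lambda$ near $1/\ell$. By \eqref{mom}, each of the events $\{\lambda^2V_t>4h\}$ and $\{|\lambda X_t-tm(\lambda)|>2\sqrt h\}$ has $Q$-probability at most $\frac14$. At a sample point outside these three events, \eqref{path1} gives
\[
\lambda|X_t|\le\big(R\sqrt{1+r}+2r\big)\lambda\sqrt{V_t}\le C\sqrt h .
\]
Hence $t|m(\lambda)|\le C\sqrt h$, which is the first inequality.

The Hessian of $K$ is non-negative definite with trace $H$. So Taylor's formula gives
\[
|K(\lambda,w)+\Phi(\lambda)|\le|w||m(\lambda)|+|w|^2\sup_{0\le\theta\le1}H(\lambda,\theta w).
\]
Since $g_w^2=g_0g_{2w}$, the Cauchy--Schwarz inequality and \eqref{b1} yield
\[
H(\lambda,\theta w)^2\le H(\lambda,0)H(\lambda,2\theta w)\le C\Phi(\lambda)\,\lambda\Phi'(\lambda).
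\]
The second inequality follows.
\end{proof}

The formula for $K$ defines a holomorphic function on $\Omega=\{|\arg\rho|<\pi/4\}\times\mathbb C^d$, with $w\cdot x$ extended bilinearly. Writing $y=\lambda x$, we have
\begin{align*}
K(\rho\lambda,w)={}&\rho w\cdot m(\lambda)+\tfrac12\rho^2\lambda^2(w\cdot\Sigma w-\tr\Sigma)\\
&+\int\big(e^{\rho w\cdot y-\rho^2|y|^2/2}-1-\rho\,w\cdot y\,e^{-|y|^2/2}\big)\Pi(\rmd x).
\end{align*}
The integrand is $O(1\wedge|y|^2)$, uniformly for $(\rho,w)$ in compact subsets of $\Omega$. Under the hypothesis of Lemma \ref{tight} we have $|m|\le C\Phi$. Hence the functions $K(\rho\lambda,w)/\Phi(\lambda)$ are locally bounded on $\Omega$ as $\lambda\to1/\ell$. By Montel's theorem, every sequence $\lambda_j\to1/\ell$ has a subsequence along which
\be\label{profile}
K(\rho\lambda_j,w)/\Phi(\lambda_j)\to\kappa(\rho,w)
\ee
locally uniformly on $\Omega$, together with all derivatives. We call such a limit a \emph{profile}. For real arguments a profile is convex in $w$ and solves \eqref{pde}. It satisfies $\kappa(1,0)=-1$ and $\kappa(\rho,0)<0$.

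Under the same hypothesis we define
\[
k(w)=\limsup_{\lambda\to1/\ell}\frac{K(\lambda,w)}{\Phi(\lambda)},\qquad \cW=\{w\in\R^d:k(w)<0\}.
\]
The function $k$ is finite and convex, with $k(0)=-1$. So $\cW$ is an open convex neighbourhood of $0$ and $\partial\cW=\{k=0\}$. Every profile satisfies
\be\label{kk}
\kappa(\rho,w)\le|\kappa(\rho,0)|\,k(w)\qquad(\rho>0,\ w\in\R^d).
\ee

\subsection{A Uniqueness Lemma}

Positive solutions of a parabolic Dirichlet problem that exist for all times are known to be unique up to a factor in many settings. Our domain may be unbounded, but convexity permits a short direct proof.

\begin{lemma}\label{unique}
Let $W\ne\R^d$ be an open convex set containing $0$. Consider the real-analytic solutions $\kappa$ of \eqref{pde} on $(0,\infty)\times\R^d$ that are convex in $w$, negative for $w\in W$ and zero for $w\in\partial W$. Each of them has the form $\kappa(\rho,w)=\rho^\alpha\kappa(1,w)$ for some real $\alpha$, and any two are proportional.
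\end{lemma}

\begin{proof}
Let $\kappa$ and $\kappa^*$ be two such solutions. For $u\in\R$ put $f_u=-\kappa(e^u,\cdot)$ and $f^*_u=-\kappa^*(e^u,\cdot)$. With $\mu(w)=e^{-|w|^2/2}$, equation \eqref{pde} reads
\be\label{div}
\mu\,\partial_uf_u=-\operatorname{div}(\mu\nabla f_u).
\ee
By concavity, $w\cdot\nabla f_u(w)\le-f_u(0)<0$ on $\partial W$. In particular $\partial W$ is smooth.

Choose $a>0$ such that $W$ contains the ball of radius $2a$ about $0$. A non-negative concave function $f$ on $W$ satisfies
\be\label{conc}
f(w)\ge\tfrac12f(0)\quad(|w|<a),\qquad f(w)\le(1+|w|/a)f(0)\quad(w\in W).
\ee
For the first bound, $w$ is the midpoint of $0$ and $2w$. For the second, $0$ is a convex combination of $w$ and $-aw/|w|$. On any segment in $W$ the total variation of $f$ is at most twice its supremum there. Integrating along lines parallel to the axes gives
\be\label{grad}
\int_{W\cap\{|w|\le R\}}|\nabla f|\,\rmd w\le CR^df(0)\qquad(R\ge1).
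\ee

Put $N(u,v)=\int_Wf_uf^*_v\mu\,\rmd w$. By \eqref{conc}, $N$ is continuous and
\be\label{comp}
c\,f_u(0)f^*_v(0)\le N(u,v)\le C\,f_u(0)f^*_v(0)\qquad\text{for all }u,v\in\R.
\ee
Let $\eta_R$ be a smooth function with values in $[0,1]$, equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge R+1$, with $|\nabla\eta_R|\le2$. Since $f_u$ and $f^*_v$ vanish on $\partial W$, the divergence theorem and \eqref{div} give
\[
(\partial_u-\partial_v)\int_W\eta_Rf_uf^*_v\mu\,\rmd w=\int_W\nabla\eta_R\cdot(f^*_v\nabla f_u-f_u\nabla f^*_v)\,\mu\,\rmd w .
\]
By \eqref{conc} and \eqref{grad}, the right side is $O(R^{d+1}e^{-R^2/2})$, locally uniformly in $(u,v)$. Letting $R\to\infty$ shows that $N(u,v)$ depends only on $u+v$.

First take $\kappa^*=\kappa$ and write $N(u,v)=\omega(u+v)$. The Cauchy--Schwarz inequality and \eqref{comp} give
\[
\omega(u+v)^2\le\omega(2u)\,\omega(2v)\le C\,\omega(u+v)^2 .
\]
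The first inequality says that $\log\omega$ is convex. By the second, for each $u$ the convex function
\[
h\mapsto\log\omega(u+h)+\log\omega(u-h)-2\log\omega(u)
\]
is bounded on $\R$, and so vanishes. Thus $\omega(u)=\omega(0)e^{\alpha u}$ for some $\alpha$. Expanding the square, we get $\int_W(f_u-e^{\alpha u}f_0)^2\mu\,\rmd w=0$. So $f_u=e^{\alpha u}f_0$ on $W$, and by analyticity on $\R^d$.

For two solutions, the exponents agree because $N$ is a positive function of $u+v$. Then \eqref{div} shows that the field
\[
F=\mu\,(f_0^*\nabla f_0-f_0\nabla f^*_0)
\]
has zero divergence, and it vanishes on $\partial W$. The ratio $\chi=f_0/f^*_0$ is smooth up to $\partial W$, since $\nabla f^*_0\ne0$ there, and $F=\mu(f^*_0)^2\nabla\chi$. The divergence theorem applied to $\eta_R\arctan(\chi)F$ gives
\[
\int_W\eta_R\frac{(f^*_0)^2|\nabla\chi|^2}{1+\chi^2}\,\mu\,\rmd w=-\int_W\arctan(\chi)\,\nabla\eta_R\cdot F\,\rmd w .
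\]
The right side tends to $0$ as before. Hence $\chi$ is constant on $W$, and analyticity finishes the proof.
\end{proof}

\section{Inequalities}\label{sec4}

In this section $T'_t$ is an $r$-modification that converges in distribution to $G$ as $t\to\ell$. We begin with the lower bound for the tail of $G$.

\begin{proposition}\label{lower}
If $k(w)=0$, then $\liminf_{z\to\infty}z^{-2}\log\overline G_w(z)\ge-\frac12$.
\end{proposition}

\begin{proof}
Choose $\lambda_j\to1/\ell$ such that \eqref{profile} holds with $\kappa(1,w)=0$. By \eqref{kk}, the function $\kappa(\cdot,w)$ has a maximum at $\rho=1$. So \eqref{pde} gives
\[
p:=w\cdot\nabla\kappa(1,w)=\nabla^2\kappa(1,w).
\]
By convexity, $p\ge\kappa(1,w)-\kappa(1,0)=1$.

Fix $\veps\in(0,\frac14)$ and a large $z$. Take $\lambda=\lambda_j$, $t=z^2/(p\Phi(\lambda_j))$ and $Q=Q_{t,\lambda,w}$. As $j\to\infty$ we have $t\to\ell$ and $tK(\lambda,w)\to0$. By \eqref{mom}, the $Q$-means of $\lambda w\cdot X_t$ and $\lambda^2V_t$ both tend to $z^2$. Their $Q$-variances, and also $E_Q(\lambda M_t)^4$, are at most $Cz^2$. If $z$ is large enough in terms of $\veps$, then for all large $j$ the event
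\[
F=\big\{|\lambda w\cdot X_t-z^2|\le\veps z^2,\quad|\lambda^2V_t-z^2|\le\veps z^2,\quad\lambda M_t\le z^{3/4}\big\}
\]
has $Q(F)\ge\frac12$.

On $F$ no single jump matters. For large $z$, \eqref{path1} shows that $\lambda w\cdot X'_t$ and $\lambda^2V'_t$ are within $2\veps z^2$ of $z^2$, and hence $w\cdot T'_t\ge(1-3\veps)z$. Undoing the change of measure,
\[
P(F)=E_Q\big[e^{-\lambda w\cdot X_t+\lambda^2V_t/2+tK(\lambda,w)};F\big]\ge\tfrac12\exp\big(-\tfrac12(1+3\veps)z^2+o(1)\big).
\]
Let $j\to\infty$. The portmanteau theorem gives
\[
G\{w\cdot y\ge(1-3\veps)z\}\ge\tfrac12e^{-(1+3\veps)z^2/2}
\]
for all large $z$. Since $\veps$ is arbitrary, the result follows.
\end{proof}

For the upper bound, we show that deletion costs only a polynomial factor in \eqref{mgf}.

\begin{lemma}\label{mecke}
Let $I$ be any random set of at most $r$ jump times in $(0,t]$. For $i=0,1$,
\[
E\big[(\lambda^2V^I_t)^i\,e^{\lambda w\cdot X^I_t-\lambda^2V^I_t/2}\big]\le C\big(1+t\Phi(\lambda)\big)^r\big(tH(\lambda,w)\big)^ie^{tK(\lambda,w)}.
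\]
\end{lemma}

\begin{proof}
Put $F(x,v)=(\lambda^2v)^ie^{\lambda w\cdot x-\lambda^2v/2}$. Restore those deleted jumps whose norm is at most $1/\lambda$. This does not decrease the quadratic variation, and it changes the exponent by at most $r(|w|+\frac12)$. Hence
\[
F(X^I_t,V^I_t)\le C\sum_JF(X^J_t,V^J_t),
\]
where $J$ runs over all sets of at most $r$ times in $(0,t]$ at which the jump has norm greater than $1/\lambda$. By the multivariate Mecke formula (\cite{lp}, Theorem 4.4), the sets with $n$ elements contribute
\[
\frac{(t\pibar(1/\lambda))^n}{n!}\,EF(X_t,V_t)
\]
to the expectation of this sum. Now use \eqref{mgf}, \eqref{b1} and \eqref{mom}.
\end{proof}

For $\tau$ near $\ell$, define $\lambda_\tau$ by $\tau\Phi(\lambda_\tau)=2$. Put
\[
K_\beta(\lambda,w)=K(\sqrt\beta\lambda,w/\sqrt\beta)=\log E\exp\big(\lambda w\cdot X_1-\tfrac12\beta\lambda^2V_1\big)
\]
and
\[
\Psi(\tau,w)=\sup_{0<\lambda\le\lambda_\tau}\ \min_{1/2\le\beta\le3/2}\Big\{\tau K_\beta(\lambda,w)+\frac{\beta-1}2\Big\}.
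\]

\begin{proposition}\label{upper}
Let $z\ge1$ and $t=z^2\tau$. For any random set $I$ of at most $r$ jump times in $(0,t]$,
\[
P\big(w\cdot T^I_t>z\big)\le Cz^{2r+2}\Big(e^{-z^2}+e^{-z^2/2+z^2\Psi(\tau,w)}\Big).
\]
\end{proposition}

\begin{proof}
We have $t\Phi(\lambda_\tau)=2z^2$. Lemma \ref{mecke} with $w=0$ and $i=0$ gives
\[
P\big(\lambda_\tau^2V^I_t\le z^2+1\big)\le Ce^{z^2/2}z^{2r}e^{-2z^2},
\]
which is covered by the first term. It remains to bound the probability of
\[
F=\{w\cdot T^I_t>z,\ \lambda_\tau^2V^I_t>z^2+1\}.
\]
Put $F_\lambda=F\cap\{z^2\le\lambda^2V^I_t\le z^2+1\}$. At a sample point in $F$, the values of $\lambda$ for which $F_\lambda$ occurs lie below $\lambda_\tau$, and the integral of $\lambda^2V^I_t\,\rmd\lambda/\lambda$ over them equals $\frac12$. Therefore
\be\label{mix}
P(F)=2\int_0^{\lambda_\tau}E\big[\lambda^2V^I_t;F_\lambda\big]\frac{\rmd\lambda}\lambda .
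\ee
On $F_\lambda$ we have $\lambda w\cdot X^I_t>z^2$. So for $\frac12\le\beta\le\frac32$,
\[
\lambda w\cdot X^I_t-\tfrac12\beta\lambda^2V^I_t\ge(1-\beta/2)z^2-1\qquad\text{on }F_\lambda .
\]
Apply Lemma \ref{mecke} with $i=1$ at the point $(\sqrt\beta\lambda,w/\sqrt\beta)$, and use \eqref{b2}. For $\lambda\le\lambda_\tau$ this gives
\[
E\big[\lambda^2V^I_t;F_\lambda\big]\le Cz^{2r}\,tH(\lambda/2,0)\exp\Big(-\frac{z^2}2+z^2\Big\{\tau K_\beta(\lambda,w)+\frac{\beta-1}2\Big\}\Big).
\]
For the best $\beta$, the expression in braces is at most $\Psi(\tau,w)$. Insert this in \eqref{mix} and note that
\[
\int_0^{\lambda_\tau}tH(\lambda/2,0)\frac{\rmd\lambda}\lambda=t\Phi(\lambda_\tau/2)\le2z^2 .\qedhere
\]
\end{proof}

The lower bound needed only one favourable sequence of scales, whereas the upper bound holds at every time. Comparing them shows that a favourable scale exists at every time.

\begin{proposition}\label{scale}
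{\rm (i)} If $k(w)\le0$, then $\limsup_{z\to\infty}z^{-2}\log\overline G_w(z)\le-\frac12$.

{\rm (ii)} If $k(w)=0$, there is a function $\lambda(\tau)$ such that, as $\tau\to\ell$,
\[
\tau\Phi(\lambda(\tau))\le2,\qquad\tau K(\lambda(\tau),w)\to0,\qquad\tau H(\lambda(\tau),w)\to1 .
\]
\end{proposition}

\begin{proof}
Let $k(w)\le0$. We claim that
\be\label{supK}
\limsup_{\tau\to\ell}\ \sup_{\lambda\le\lambda_\tau}\tau K(\lambda,w)\le0 .
\ee
If $\ell=\infty$, then $\lambda_\tau\to0$, and the claim follows from $k(w)\le0$ and $\tau\Phi(\lambda)\le2$. If $\ell=0$, the same argument covers large $\lambda$. On a bounded range of $\lambda$ the function $K(\cdot,w)$ is bounded, so $\tau K\to0$ there uniformly. This proves \eqref{supK}. Taking $\beta=1$, we get $\limsup_{\tau\to\ell}\Psi(\tau,w)\le0$.

Put $\psi=\liminf_{\tau\to\ell}\Psi(\tau,w)$. By \eqref{path2} and the portmanteau theorem,
\[
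\overline G_w(z+\sqrt r|w|)\le\liminf_{t\to\ell}P(w\cdot T^I_t>z).
\]
Proposition \ref{upper} then yields
\[
\limsup_{z\to\infty}z^{-2}\log\overline G_w(z)\le\max\big(-1,-\tfrac12+\psi\big).
\]
This proves (i).

If $k(w)=0$, Proposition \ref{lower} forces $\psi\ge0$. So we can choose $\lambda(\tau)\le\lambda_\tau$ such that
\be\label{beta}
\liminf_{\tau\to\ell}\Big\{\tau K_\beta(\lambda(\tau),w)+\frac{\beta-1}2\Big\}\ge0\qquad\text{for all }\beta\in[\tfrac12,\tfrac32].
\ee
The case $\beta=1$ and \eqref{supK} give $\tau K(\lambda(\tau),w)\to0$. We have $\partial_\beta K_\beta=-H/2$ at $\beta=1$, and $\partial_\beta^2K_\beta\le C\Phi$ by \eqref{b1}. Hence the expression in braces in \eqref{beta} is at most
\[
o(1)+\tfrac12(\beta-1)\big(1-\tau H(\lambda(\tau),w)\big)+C(\beta-1)^2 .
\]
Taking $\beta$ close to $1$, on either side, shows that $\tau H(\lambda(\tau),w)\to1$.
\end{proof}

\section{Proof of Theorems}\label{sec5}

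We first dispose of the direct halves. They are standard, the second going back to Darling \cite{darling}, and we include proofs in the form needed.

\begin{lemma}\label{dirstable}
Suppose $X\in D(\alpha)$ with $\alpha>0$ and $X_t/b_t\todr Y_1$. Then $(X_t/b_t,V_t/b_t^2)$ and the point process of the jumps $\Delta X_u/b_t$, $u\le t$, converge jointly to $(Y_1,[Y]_1)$ and the point process of the jumps of $Y$ on $(0,1]$. Consequently $T_t$, ${}^{(r)}\wt T_t$ and ${}^{(r,s)}T_t$ converge to the corresponding ratios for $Y$.
\end{lemma}

\begin{proof}
Fix $\veps>0$. The L\'evy measure $\Pi_Y$ of $Y$ charges no sphere. By the convergence criterion for infinitely divisible laws (\cite{kal}, Theorem 15.14), $t\Pi(b_t\,\cdot)\to\Pi_Y$ weakly on $\{|x|>\veps\}$, and the normed means and covariances truncated at $\veps b_t$ converge to those of $Y$ truncated at $\veps$.

So the normed jumps exceeding $\veps$ form a finite Poisson process that converges in law. The rest of $X_t/b_t$ is independent of them and also converges. The rest of $V_t/b_t^2$ has mean $tU(\veps b_t)/b_t^2$, which converges to the corresponding quantity for $Y$, and its variance is at most $\veps^2$ times this mean. Letting $\veps\downarrow0$ gives the joint convergence.

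If $\alpha<2$, then $Y$ has infinitely many jumps, and their norms are distinct almost surely. If $\alpha=2$, then $Y$ has no jumps and $[Y]_1>0$. In both cases the trimmed ratios are almost surely continuous at the limit.
\end{proof}

\begin{lemma}\label{dirslow}
Suppose $X$ is slow. Let $I_t$ be any random set of at most $r$ jump times in $(0,t]$, and let $J^*_t$ be the undeleted jump of largest norm. Then $X^I_t/|J^*_t|-J^*_t/|J^*_t|\topr0$ and $V^I_t/|J^*_t|^2\topr1$ as $t\to\ell$. In particular $T^I_t-J_t^*/|J_t^*|\topr0$.
\end{lemma}

\begin{proof}
Let $J_1,J_2,\ldots$ be the jumps up to time $t$ in decreasing order of norm. Since $J^*_t=J_n$ for some $n\le r+1$, it suffices to show that for each $n$,
\be\label{dom}
\frac{|J_{n+1}|}{|J_n|},\qquad\frac{|X_t-\sum_{i\le n}J_i|}{|J_n|},\qquad\frac{V_t-\sum_{i\le n}|J_i|^2}{|J_n|^2}
\ee
all tend to $0$ in probability.

Fix $a>0$. Slow variation gives $\pibar(x-)\sim\pibar(x)$, so there is $x=x_t\to\ell$ with $t\pibar(x)\to a$. Remove all jumps of norm greater than $x$. What remains of $X_t$ has mean $t\nu(x)$ and total variance $tU(x)$, and what remains of $V_t$ has mean $tU(x)$. By \eqref{slow}, these remainders are $o_P(x)$ and $o_P(x^2)$ respectively.

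For $R>1$, the expected number of pairs of jumps $y,y'$ with $x<|y|\le|y'|\le R|y|$ is at most
\[
t\pibar(x)\,\sup_{v>x}\ t\,\Pi\{v\le|y'|\le Rv\}.
\]
This tends to $0$ by slow variation. (If $\ell=0$, the values of $v$ bounded away from $0$ contribute $O(t)$.) Thus, with probability tending to one, consecutive jumps above $x$ differ in norm by a factor greater than $R$. On the event that at least $n$ jumps exceed $x$, the ratios in \eqref{dom} are then at most $1/(R-1)+o_P(1)$. The limiting probability of that event tends to $1$ as $a\to\infty$, and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{tight} applies, so profiles exist and $k$ is defined. We distinguish two cases according to the behaviour of $\lambda\Phi'(\lambda)/\Phi(\lambda)$ as $\lambda\to1/\ell$.

\medskip
\emph{Step 1: the slow case.} Suppose $\lambda\Phi'(\lambda)/\Phi(\lambda)\to0$. Then $\Phi$ is slowly varying, and $m=o(\Phi)$ by \eqref{drift}. With $x=1/\lambda$, comparison of integrands gives
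\[
|\Phi(\lambda)-\pibar(x)|+|m(\lambda)-\nu(x)/x|+U(x)/x^2\le CH(\lambda,0)=o(\Phi(\lambda)).
\]
So $X$ is slow. By Lemma \ref{dirslow}, $|T^I_t|\topr1$, and by \eqref{path2} the law $G$ has bounded support.

From now on suppose that $\limsup\lambda\Phi'(\lambda)/\Phi(\lambda)>0$. Then some profile has $\nabla^2\kappa(1,0)>0$. The convex function $\kappa(1,\cdot)$ is not constant, so it takes positive values, and by \eqref{kk} so does $k$. Hence $\cW\ne\R^d$ and $\partial\cW\neq\emptyset$. By Proposition \ref{lower}, $G$ has unbounded support. This proves (a), and it remains to establish the conclusions of (b) in the present case.

\medskip
\emph{Step 2: the boundary condition.} We show that
\be\label{bc}
K(\lambda,w)/\Phi(\lambda)\to0\quad\text{as }\lambda\to1/\ell,\qquad\text{for every }w\in\partial\cW .
\ee
Fix such a $w$ and a sequence $\lambda_j\to1/\ell$, and put $\tau_j=1/\Phi(\lambda_j)$. It suffices to find a subsequence along which $\tau_jK(\lambda_j,w)\to0$.

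With $\lambda(\cdot)$ as in Proposition \ref{scale}(ii), let
\[
\Lambda_j=\{\lambda(\tau_j/q):1\le q\le2\}.
\]
Uniformly in $q\in[1,2]$, as $j\to\infty$,
\be\label{q}
\tau_jK(\lambda(\tau_j/q),w)\to0,\qquad\tau_jH(\lambda(\tau_j/q),w)\to q .
\ee
Since $H\le C\Phi$, we have $c\le\tau_j\Phi\le4$ on $\Lambda_j$ for large $j$. In particular $\Lambda_j$ tends uniformly to $1/\ell$, and $K(\cdot,w)/\Phi\to0$ uniformly on $\Lambda_j$.

We claim that $\Lambda_j$ occupies only boundedly many scales. By the local boundedness behind \eqref{profile}, the function $K(\lambda,w)/\Phi(\lambda)$ is Lipschitz in $\log\lambda$ near $1/\ell$. So there is an $\eta>0$ such that, for large $j$ and all $\lambda\in\Lambda_j$, we have $K(\cdot,w)\ge-\Phi/2$ on $[\lambda,e^\eta\lambda]$. By \eqref{drift}, the logarithmic derivative $\rmd\log\Phi/\rmd\log\lambda$ is at least some fixed $\delta>0$ on this interval. Thus
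\[
\Phi(e^\eta\lambda)\ge e^{\delta\eta}\Phi(\lambda)\qquad(\lambda\in\Lambda_j).
\]
As $\Phi$ is increasing and $c\le\tau_j\Phi\le4$ on $\Lambda_j$, a subset of $\Lambda_j$ whose points have mutual ratios at least $e^\eta$ has at most $N$ elements, with $N$ independent of $j$. Take a maximal such subset and list it as $c_{j,1},\ldots,c_{j,N}$, with repetitions if necessary. Every point of $\Lambda_j$ is within a factor $e^\eta$ of one of these.

Pass to a subsequence along which, for each $n\le N$, the functions $\tau_jK(\rho c_{j,n},\cdot)$ converge locally uniformly on $\Omega$ to a positive multiple $\kappa_n$ of a profile. Given $q\in[1,2]$, there are $n$ and $\rho\in[e^{-\eta},e^\eta]$ such that $\lambda(\tau_j/q)/c_{j,n}\to\rho$ along a further subsequence. By \eqref{q},
\[
\kappa_n(\rho,w)=0,\qquad\nabla^2\kappa_n(\rho,w)=q .
\]
Different values of $q$ give different pairs $(n,\rho)$. So for some $n$, the holomorphic function $\kappa_n(\cdot,w)$ has infinitely many zeros in $[e^{-\eta},e^\eta]$, and therefore vanishes identically.

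For this $n$ put $\varphi(\rho)=-\kappa_n(\rho,0)>0$. Passing to the limit in the second inequality of \eqref{drift} gives $\varphi(\rho)\le C\rho\varphi'(\rho)$ for all $\rho>0$. Hence $\varphi$ increases from $0$ to $\infty$. Choose $\rho_1<\rho_2$ with $\varphi(\rho_1)<1<\varphi(\rho_2)$. Since $\tau_j\Phi(\lambda_j)=1$, we have $\rho_1<\lambda_j/c_{j,n}<\rho_2$ for large $j$. But $\tau_jK(\rho c_{j,n},w)\to0$ uniformly for $\rho\in[\rho_1,\rho_2]$. So $\tau_jK(\lambda_j,w)\to0$ along the subsequence, and \eqref{bc} is proved.

\medskip
\emph{Step 3: the stable limit.} By \eqref{bc} and \eqref{kk}, every profile is zero on $(0,\infty)\times\partial\cW$ and negative on $(0,\infty)\times\cW$. Profiles are normalised by $\kappa(1,0)=-1$, so Lemma \ref{unique} shows that there is only one, and that
\be\label{rv}
K(\rho\lambda,w)/\Phi(\lambda)\to\rho^\alpha k(w)\qquad\text{as }\lambda\to1/\ell .
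\ee
Here $\alpha=\nabla^2k(0)=\lim\lambda\Phi'(\lambda)/\Phi(\lambda)$ lies in $(0,2]$. By \eqref{pde}, $-k$ is a positive Dirichlet eigenfunction of $w\cdot\nabla-\nabla^2$ on $\cW$ with eigenvalue $\alpha$.

Define $b_t$ by $t\Phi(1/b_t)=1$. By \eqref{mgf} and \eqref{rv},
\[
E\exp\big(\rho w\cdot X_t/b_t-\tfrac12\rho^2V_t/b_t^2\big)\to\exp(\rho^\alpha k(w))\qquad(\rho>0,\ w\in\R^d).
\]
Taking $w=0$ and $\rho$ small shows that $V_t/b_t^2$ is tight. The laws of $(X_t/b_t,V_t/b_t^2)$, weighted by $e^{-v/2}$ in the second coordinate, have moment generating functions that converge near the origin. So the weighted laws converge weakly. Together these two facts show that $(X_t/b_t,V_t/b_t^2)\todr(Y_1,Z)$ for some pair satisfying
\be\label{YZ}
E\exp\big(\rho w\cdot Y_1-\tfrac12\rho^2Z\big)=\exp(\rho^\alpha k(w)).
\ee
By \eqref{YZ}, the sum of $n$ independent copies of $(Y_1,Z)$ has the law of $(n^{1/\alpha}Y_1,n^{2/\alpha}Z)$. So $Y_1$ is strictly $\alpha$-stable. It is not constant, because its total variance under the probability with density proportional to $e^{-Z/2}$ is $\nabla^2k(0)=\alpha>0$. Hence $X\in D(\alpha)$, and by Lemma \ref{dirstable} we may take $Z=[Y]_1$.

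\medskip
\emph{Step 4: the tails of $G$.} By Propositions \ref{lower} and \ref{scale}(i), $z^{-2}\log\overline G_w(z)\to-\frac12$ for $w\in\partial\cW$. Note that $\overline G_w(z)=\overline G_{\theta w}(\theta z)$ for $\theta>0$. If $w\in\cW$, then $\theta w\in\cW$ for some $\theta>1$, so $\limsup z^{-2}\log\overline G_w(z)\le-\theta^2/2<-\frac12$. If $w\notin\cW$, then $\theta w\in\partial\cW$ for some $\theta\le1$, and the limit is $-\theta^2/2\ge-\frac12$. Thus $\cW(G)=\cW$, and \eqref{WY} follows from \eqref{YZ}.

Finally, by Lemma \ref{unique}, the set $\cW$ determines the function $\rho^\alpha k(w)$. By \eqref{YZ} this determines the law of $Y_1$ for our choice of $b_t$. Any other norming changes $Y$ only by a scale factor, which does not affect \eqref{WY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $X\in D(\alpha)$ with $\alpha>0$, all the ratios converge by Lemma \ref{dirstable}. If one of the ratios converges, Theorem \ref{thm1} shows that $X$ is slow or lies in $D(\alpha)$ for some $\alpha>0$. So it remains to prove that, for slow $X$, each ratio converges if and only if $\sigma_x$ converges.

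Let $x(u)=\inf\{x>0:\pibar(x)\le u\}$. For $u<\Pi(\R^d)$, let $\pi_u$ be the conditional law under $\Pi$ of $y/|y|$ given $|y|=x(u)$, and define $\pi_u$ arbitrarily otherwise. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. The jumps up to time $t$, in decreasing order of norm, are distributed as $x(\Gamma_i/t)\theta_i$, where given $(\Gamma_i)$ the $\theta_i$ are independent with laws $\pi_{\Gamma_i/t}$ (see \cite{ros}). Put $\bar\pi_v=v^{-1}\int_0^v\pi_u\,\rmd u$. Then $\bar\pi_{\pibar(x)}=\sigma_x$. Since $\pibar(x-)\sim\pibar(x)$, the laws $\sigma_x$ converge as $x\to\ell$ if and only if $\bar\pi_v$ converges as $v\to1/\ell$.

For a bounded measurable function $a$, a real number $a_0$ and an integer $n\ge1$,
\be\label{taub}
\lim_{t\to\ell}Ea(\Gamma_n/t)=a_0\quad\Longleftrightarrow\quad\lim_{v\to1/\ell}\frac1v\int_0^va(u)\,\rmd u=a_0 .
\ee
Indeed, both statements say that $a(\cdot/t)\to a_0$ weak-$*$ in $L^\infty(0,\infty)$. This is because each of the families $\{u^{n-1}e^{-qu}\}_{q>0}$ and $\{\one_{(0,q)}\}_{q>0}$ spans a dense subspace of $L^1(0,\infty)$.

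By Lemma \ref{dirslow}, ${}^{(r)}\wt T_t$ converges in law if and only if $\theta_{r+1}$ does. Apply \eqref{taub} with $n=r+1$ and $a(u)=\int f\,\rmd\pi_u$, for $f$ continuous on the sphere. This shows that $\theta_{r+1}$ converges if and only if $\bar\pi_v$ does. The case $r=0$ covers $T_t$.

Now let $d=1$ and $n=r+s+1$. Under asymmetrical trimming, the largest surviving jump is positive exactly when at least $r+1$ of the $n$ largest jumps are positive. Given $\Gamma_{n+1}=tv$, the number of positive signs among $\theta_1,\ldots,\theta_n$ is binomial with parameters $n$ and $\bar\pi_v\{1\}$. Let $B(p)$ be the probability that a binomial$(n,p)$ variable is at least $r+1$, and put $a(v)=B(\bar\pi_v\{1\})$. By Lemma \ref{dirslow}, ${}^{(r,s)}T_t$ converges in law if and only if $Ea(\Gamma_{n+1}/t)$ converges. The function $a$ is Lipschitz in $\log v$, so weak-$*$ convergence of $a(\cdot/t)$ to a constant is equivalent to convergence of $a(v)$ as $v\to1/\ell$. Since $B$ is continuous and strictly increasing on $[0,1]$, this holds if and only if $\bar\pi_v\{1\}$ converges.
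\end{proof}

\section{Related Results}\label{sec6}

We first single out the normal limit. For $d=1$ and $\ell=0$, the next result is the self-normalised counterpart of the main theorem of \cite{fanN}, and it holds for every trimming rule.

\begin{corollary}\label{normal}
Let $\Sigma_0$ be a covariance matrix with trace $1$, and let $T'_t$ be any $r$-modification. Then $T'_t\todr N(0,\Sigma_0)$ as $t\to\ell$ if and only if $X_t/b_t\todr N(0,\Sigma_0)$ for some $b_t>0$.
\end{corollary}

\begin{proof}
Brownian motion with covariance $\Sigma_0$ has $T_t$ distributed as $N(0,\Sigma_0)$ for every $t$. By Theorem \ref{thm1}(b), any other process whose modified ratio has this limit is attracted to the same stable law, up to scale. Conversely, if $X_t/b_t\todr N(0,\Sigma_0)$, then Lemma \ref{dirstable} gives $V_t/b_t^2\topr1$ and $M_t/b_t\topr0$, and \eqref{path1} applies.
\end{proof}

Next let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ in $\R^d$ with $P(\xi\ne0)>0$. Define the trimmed and modified ratios as before, from $S_n=\sum_{i\le n}\xi_i$ and $\sum_{i\le n}|\xi_i|^2$, with summands in place of jumps. For $\alpha>0$, write $\xi\in D(\alpha)$ if $S_n/b_n$ has a non-constant strictly $\alpha$-stable limit for some $b_n>0$. Call $\xi$ slow if $P(|\xi|>x)$ is positive and slowly varying at infinity. Write $\xi\in D(0)$ if in addition the conditional law of $\xi/|\xi|$ given $|\xi|>x$ converges as $x\to\infty$.

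\begin{corollary}\label{walk}
Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{normal} hold for i.i.d.\ sums as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $N_t$ be an independent unit Poisson process and put $X_t=S_{N_t}$, $\ell=\infty$. If $\phi$ is the characteristic function of $\xi$, then $\phi(\cdot/b_n)^n$ converges to a stable characteristic function if and only if $\exp\{n(\phi(\cdot/b_n)-1)\}$ converges to the same one (see \cite{feller}, Section XVII.1). So $\xi\in D(\alpha)$ if and only if $X\in D(\alpha)$, with the same limit. The notions of slowness and of $D(0)$ also agree for $\xi$ and $X$.

If $T'_n$ is an $r$-modification for the random walk and converges in law to $G$, then $T'_{N_t}$ is an $r$-modification for $X$ and converges in law to $G$. This gives all the converse statements.

For the direct statements, compare the first $n$ summands with the first $N_n$. They differ by a block of $|N_n-n|=o_P(n)$ terms. If $\xi\in D(\alpha)$ with $\alpha>0$, the sum and the sum of squares over this block are $o_P(b_n)$ and $o_P(b_n^2)$. So Lemma \ref{dirstable} holds for the random walk. If $\xi$ is slow, they are $o_P(x_n)$ and $o_P(x_n^2)$, where $x_n$ is as in the proof of Lemma \ref{dirslow}. So that lemma holds for the random walk too, and for each fixed $i$ the $i$ largest terms of the two samples coincide with probability tending to one.
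\end{proof}

Now let $\xi$ be real and non-degenerate, with order statistics $\xi_{1,n}\le\cdots\le\xi_{n,n}$. Fix $r,s\ge0$ and put $h=n-r-s$. The Winsorised sample is obtained by replacing the $r$ largest values by $\xi_{n-r,n}$ and the $s$ smallest by $\xi_{s+1,n}$. Let $\mathrm{SS}_n$ be its sum of squared deviations from its mean. The trimmed $t$-statistic of \cite{tm} is
\[
{\bf t}^{(r,s)}_n=\frac{h^{-1}\sum_{i=s+1}^{n-r}\xi_{i,n}}{\sqrt{\mathrm{SS}_n/(h(h-1))}} .
\]
For $r=s=0$ this is Student's statistic.

\begin{corollary}\label{tstat}
The statistic ${\bf t}_n^{(r,s)}$ converges in distribution if and only if Student's statistic does, and this happens if and only if $\xi\in D(\alpha)$ for some $\alpha\in[0,2]$. The limit is $N(0,1)$ if and only if $\xi$ has mean zero and is in the domain of attraction of the normal law.
\end{corollary}

\begin{proof}
Let $V'_n$ be the sum of squares of the Winsorised sample. Let $T'_n$ and $R_n$ be the trimmed sum and the Winsorised sum, each divided by $\sqrt{V'_n}$. Then $T'_n$ is an $(r+s)$-modification, and $|R_n-T'_n|\le\sqrt{r+s}$. With probability tending to one, $\mathrm{SS}_n>0$ and
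\[
{\bf t}^{(r,s)}_n=T'_n\,\sqrt{(h-1)/h}\ \big(1-R_n^2/n\big)^{-1/2}.
\]
So if either ${\bf t}^{(r,s)}_n$ or $T'_n$ is tight, then so is the other, and their difference tends to $0$ in probability. It therefore suffices to consider $T'_n$.

If $\xi$ takes both signs, then with probability tending to one the deleted terms are the $r$ largest positive and the $s$ most negative summands. If $\xi$ takes only one sign, the order statistics at the other end stay bounded in probability while $V'_n\topr\infty$, so they are negligible. Hence $T'_n$ converges when $\xi\in D(\alpha)$ with $\alpha>0$, by the joint convergence in Lemma \ref{dirstable}.

If $\xi$ is slow, Lemma \ref{dirslow} shows that, up to $o_P(1)$, $T'_n$ equals $(1+r)^{-1/2}$ or $-(1+s)^{-1/2}$ according to the sign of the largest surviving term. By the proof of Theorem \ref{thm2}, this converges in law if and only if $\xi\in D(0)$. Corollary \ref{walk} excludes all other cases. It also shows that the limit is $N(0,1)$ if and only if $S_n/b_n\todr N(0,1)$ for some $b_n$, which is the stated condition.
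\end{proof}

\noindent{\bf Concluding Remarks}

The bound on the number of deleted jumps cannot be relaxed to any rate of growth. Let $X$ be the symmetric pure jump process with
\[
\Pi=\sum_{j\in\mathbb Z}2^{-j}(\delta_{2^j}+\delta_{-2^j}).
\]
It is not slow and lies in no $D(\alpha)$, at either $0$ or $\infty$. Its $i$-th largest jump has modulus between $2t/\Gamma_i$ and $4t/\Gamma_i$. If $r_t\to\infty$, however slowly, then after modulus trimming the square of the largest surviving jump is negligible compared with the surviving quadratic variation. Given the moduli, the signs are independent and symmetric. So Lindeberg's theorem gives ${}^{(r_t)}\wt T_t\todr N(0,1)$.

Two questions are not treated here. We have not subtracted a centering function from the numerator, although a linear one can be absorbed into $\gamma$. With general centering the limit law may have tails heavier than Gaussian, and a different argument is needed. Also, in dimension $d\ge2$ we divide by the scalar quadratic variation. Normalising by the quadratic covariation matrix should bring in operator-stable laws, and the problem then no longer reduces to the single equation \eqref{pde}.

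\end{document}
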